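# Fingerprinting beyond the Moulin–Amiri–Tardos rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moulin's capacity theorem states that the largest rate at which one of $K$ colluders can be traced is the value $\tilde C$ of a mutual-information game. We construct codes of higher rate. Under the marking assumption with two pirates, the capacity exceeds $\tilde C$ over every alphabet. In the binary case, where the accepted value is $1/4$, we prove $1/4<C\le 0.2555$. This disproves a conjecture of Amiri and Tardos. For general collusion models we prove $\tilde C\le C\le K\tilde C$ and show that the factor $K$ is best possible. We also disprove Moulin's strong converse conjecture.

## 1. Model and results

Logarithms are to base 2, $h$ is the binary entropy function, and $[m]=\{1,\dots,m\}$.

Fix $K\ge2$, finite alphabets $\mathcal X,\mathcal Y$, and nonempty sets $E(x_1,\dots,x_K)\subseteq\mathcal Y$ that do not depend on the order of the arguments. A code of length $N$ has a secret random key, which determines a decoder and a word in $\mathcal X^N$ for each of $M$ users. A coalition of $K$ pirates sees its own words. By any randomized strategy, it produces a forgery $y$ with $y_t\in E(x_{1t},\dots,x_{Kt})$ for all $t$. The decoder then accuses a set of users.

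A rate $R$ is *achievable* if there are codes with $M\ge2^{NR}$ for which the worst-case probabilities of accusing an innocent user, and of accusing no pirate, both tend to $0$. The capacity $C$ is the supremum of the achievable rates.

This is the detect-one problem of Moulin [1], with a trivial host and the class of all channels supported on $E$. That class is convex, permutation-invariant and independent of the type of the fingerprints, as his theorem requires. The choice $|\mathcal X|=q$ and $E=\{x_1,\dots,x_K\}$ is the Boneh–Shaw marking assumption [2] in its narrow-sense form. We write $C_{K,q}$ for its capacity.

### Previous results

Let
$$\tilde C=\frac1K\sup\ \min_W\ I(X_1,\dots,X_K;Y\mid T).$$
The supremum is over finite-valued $T$ and inputs that are i.i.d. given $T$. The minimum is over permutation-invariant channels $W$ supported on $E$.

- Moulin [1, Theorem 3.4] proved $C\ge\tilde C$. Amiri and Tardos [3] independently achieved this rate for binary marking and conjectured that it is the capacity. To my knowledge no higher rate has been achieved.
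- Moulin [1, Theorems 3.7 and 3.8(b)] asserts that $C=\tilde C$. Later work, such as [4, 5], takes this as the capacity formula.
- Independently of that assertion, Anthapadmanabhan, Barg and Dumer [6] proved $1/4\le C_{2,2}\le0.322$. The weak-fingerprinting upper bound of [3] evaluates to $h(1/4)-1/2\approx0.311$.

### New results

**Theorem 1.** For two pirates under the marking assumption and every $q\ge2$,
$$C_{2,q}>\tilde C=\tfrac12\left(\log q-1+\tfrac1q\right).$$
In the binary case, $\ 1/4<C_{2,2}\le0.2555$.

**Theorem 2.** Every model satisfies $\tilde C\le C\le K\tilde C$. For every $K\ge2$ and $\epsilon>0$ there is a model with $\tilde C\le1/K$ and $C\ge1-\epsilon$.

**Theorem 3.** Consider binary marking with two pirates. At every rate $R<\log(5/4)\approx0.3219$ there are codes that accuse a pirate with probability at least $1/4$ and accuse an innocent user with probability $o(1)$. Hence the strong converse conjectured in [1, Section 3] fails.

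The gain in Theorem 1 is very small, and I have not optimized it.

Theorems 1 and 2 show that the detect-one converse of [1] is false. Step 6 of its proof relies on Appendix C of [1]. The last union bound there runs over polynomially many joint types of codewords. However, the event being bounded also depends on the joint type with the forgery, which varies among exponentially many codewords. The achievability theorem and the detect-all results of [1] do not use this step.

### The idea

Each user is placed at one of $L$ random levels, so the pirates almost always have distinct levels. Each level has a sequence of *states*. Its code is split according to its own states and those of all higher levels. Part of a lower pirate's word then becomes undecodable and uses less of the channel, which leaves more room for the highest pirate.

This is a form of interference alignment [7]. We also use rate splitting [8] and the construction of channel codes from Slepian–Wolf binning [9, 10].

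## 2. From lists to codes

By padding, it suffices to treat lengths divisible by any fixed integer.

An *$L$-level scheme* consists of secret randomness $\Omega$ and random *names* $U_\ell\sim P_\ell$ for $\ell\in[L]$, all independent. For each level, $\Omega$ determines a map from names to words and a *tag* map $\tau_\ell$ with at most $2^t$ values.

**Lemma 4.** Suppose that for every $L$ there is a sequence of $L$-level schemes with the following properties.

(a) For every $\epsilon>0$ and every $\ell$, we have $\Pr[P_\ell(U_\ell)\le2^{-t-N(R-\epsilon)}]\to1$.

(b) From $y$, $\Omega$ and the tags $\tau_\ell(U_\ell)$ one can compute a list of $2^{o(N)}$ pairs $(\ell,u)$. Whenever $y$ is forged from the words of $U_{\ell_1},\dots,U_{\ell_K}$ at distinct levels, the list contains some $(\ell_i,U_{\ell_i})$ with probability $1-o(1)$, uniformly over attacks.

Then $C\ge R$.

*Proof.* Draw the tags $T_\ell=\tau_\ell(U_\ell)$ as part of the key. Give each user, independently, a uniform level $\ell$ and a name drawn from $P_\ell(\cdot\mid\tau_\ell=T_\ell)$. Delete from the list every pair whose name has conditional probability above $2^{-N(R-2\epsilon)}$. Accuse the users whose pairs remain.

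Given $\Omega$ and the tags, an innocent user's pair is independent of $y$. So with $M=\lceil2^{N(R-3\epsilon)}\rceil$ users, the probability of a false accusation is $o(1)$.

With probability at least $1-K^2/L$ the pirates have distinct levels. Their names, the tags and $\Omega$ then have the joint law in (b). A tag of probability below $2^{-t-N\epsilon}$ occurs with probability at most $2^{-N\epsilon}$. By (a), therefore, a pirate's pair is deleted with probability $o(1)$.

The total error is at most $K^2/L+o(1)$. Let $L$ grow slowly with $N$. ∎

## 3. Proof of Theorem 2

**The bounds.** The lower bound is [1, Theorem 3.4]. For the upper bound, take codes of achievable rate $R>0$, with key $V$. Choose the pirates independently and uniformly, and let $T$ consist of $V$ and a uniform position. The pirates' symbols are i.i.d. given $T$, so some admissible $W$ has $I(X_1,\dots,X_K;Y|T)\le K\tilde C$. Under the memoryless attack $W^N$,
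$$I(\text{pirates};Y^N\mid V)\le NK\tilde C.$$

The first accused user is a pirate with probability $1-o(1)$. If $Y^N$ were independent of the pirates given $V$, this probability would be at most $K/M$. By data processing, the mutual information is at least $(1-o(1))\log(M/K)-1$. Hence $R\le K\tilde C$.

**The example.** Fix an integer $Q$, and let $\mathcal I$ be the set of $K$-element multisets from $[Q]$. Put $\mathcal X=[Q]\times\mathbb F_2^{\mathcal I}$ and $\mathcal Y=\mathbb F_2$. On inputs $(a_1,z_1),\dots,(a_K,z_K)$, the only allowed output is
$$y=\sum_{i=1}^K z_i(\{a_1,\dots,a_K\}).$$
The output is binary, so $\tilde C\le1/K$. We show that $C\ge r$ for every positive rational $r<Q/(Q+K(K-1))$. Taking $Q$ large then proves the theorem.

Use Lemma 4 with trivial tags. Let $N=nQ^L$, and label $n$ positions with each vector $a\in[Q]^L$. A name at level $\ell$ consists of independent uniform binary vectors
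$$u_{c,b}\qquad(c\in[Q]^{L-\ell+1},\ b\in[Q]^{K-1}),$$
each of length $rnQ^{\ell-K}$. This makes $rN$ bits in all, so (a) holds.

At a position labelled $a$, level $\ell$ sends $(a_\ell,z)$. Here $z(I)$ is a uniformly random linear form in those $u_{c,b}$ for which
$$c=(a_\ell,\dots,a_L),\qquad\{a_\ell,b_1,\dots,b_{K-1}\}=I.$$
The forms are independent across positions, levels and multisets. They constitute $\Omega$.

Let the pirates' levels be $\ell_1>\dots>\ell_K$. Fix $c=(a_{\ell_1},\dots,a_L)$ and a multiset $I$ containing $a_{\ell_1}$. Let $\omega$ be the number of $b$ with $\{a_{\ell_1},b_1,\dots,b_{K-1}\}=I$. Consider the positions whose label ends in $c$ and satisfies $\{a_{\ell_1},\dots,a_{\ell_K}\}=I$. There are $N'=\omega nQ^{\ell_1-K}$ of them. On these positions, pirate 1 contributes $rN'$ of his bits, multiplied by a uniformly random matrix.

A vector $u_{c',b'}$ of pirate $i\ge2$ contributes only if $c'=(a_{\ell_i},\dots,a_L)$ ends in $c$ and $(a_{\ell_i},b')$ is an ordering of $I$. There are at most $K\omega$ orderings. So the number of his bits that contribute is at most
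$$K\omega\cdot Q^{\ell_1-\ell_i-1}\cdot rnQ^{\ell_i-K}=KrN'/Q.$$

The interference thus lies in a known subspace of dimension at most $K(K-1)rN'/Q$, independent of pirate 1's matrix. The columns of that matrix are linearly independent modulo this subspace, except with probability at most
$$2^{\,rN'+K(K-1)rN'/Q-N'}\to0.$$
Ranging over all $(c,I)$, we recover the whole name of pirate 1. Trying every set of $K$ levels gives the list required in (b). ∎

## 4. Tools for two pirates

From now on $\mathcal X=\mathbb Z_q$ and $\kappa=1-1/q$. The channel $W_\lambda$ outputs $X_1$ with probability $\lambda$ and $X_2$ otherwise.

First we evaluate $\tilde C$. For uniform inputs, convexity and symmetry show that $W_{1/2}$ minimizes the mutual information, with value $\log q-\kappa$. Let $\upsilon$ be the uniform law. For i.i.d. inputs of law $p$, the information through $W_{1/2}$ is
$$\log q-\kappa-D(p\|\upsilon)+\|p-\upsilon\|_2^2.$$
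Pinsker's inequality gives $D(p\|\upsilon)\ge\frac12\|p-\upsilon\|_1^2\ge\|p-\upsilon\|_2^2$. Hence $\tilde C=\frac12(\log q-\kappa)$.

### 4.1 Reduction to a known memoryless attack

Apply to all words a secret uniform permutation of the positions and, at each position, an independent secret uniform permutation of the alphabet. The decoder undoes these permutations.

If the pirates' words are at Hamming distance $d$, they see a uniformly random pair at distance $d$. After the permutations are undone, the set of differing positions where $y$ follows pirate 1 is uniform given its size $j$. So each $y$ has probability at most
$$\binom dj^{-1}\le(N+1)\,W_{j/d}^N(y\mid x_1,x_2).$$
(If $d=0$, any $W_\lambda$ will do.)

To verify Lemma 4(b), it therefore suffices to recover one name when the levels and the attack $W_\lambda^N$ are known, with error $2^{-\Omega(N)}$ uniformly in $\lambda$. The list is obtained by trying all pairs of levels and all fractions $j/d$.

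### 4.2 Partial decoding

Consider $n$ independent blocks over a fixed finite alphabet. Let $Y$ and the *components* $Z_1,\dots,Z_s$ be sequences of functions of the individual blocks. Given $t_i\ge0$, put
$$t(F)=\sum_{i\in F}t_i,\qquad g(F)=H(Z_F\mid Z_{F^c},Y)-t(F)\qquad(F\subseteq[s]).$$
By the chain rule, a maximizer $F$ of $g$ satisfies
$$H(Z_i\mid Z_{F^c},Y)\ge t_i\ \ (i\in F),\qquad H(Z_i\mid Z_{F^c\setminus\{i\}},Y)\le t_i\ \ (i\notin F).\tag{1}$$

**Lemma 5.** Hash each $Z_i$ to $\lceil t_i+\epsilon n\rceil$ bits by an independent uniformly random function. If $F$ maximizes $g$, then $Z_{F^c}$ can be recovered from $Y$ and the hashes with error $2^{-\Omega(n)}$. The constant depends only on $\epsilon$, $s$ and the alphabet.

*Proof.* Let $D=F^c$. For nonempty $B\subseteq D$,
$$H(Z_B\mid Z_{D\setminus B},Y)-t(B)=g(F\cup B)-g(F)\le0.$$
Look for a value $z_D$ that has the correct hashes and satisfies $P(z_B\mid z_{D\setminus B},y)\ge2^{-t(B)-\epsilon n/2}$ for all such $B$.

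By a Chernoff bound, the true value passes except with exponentially small probability. The bound is uniform, because the contribution $S\ge0$ of each block to $-\log P$ has $\mathbb E2^S$ at most the alphabet size.

At most $2^{t(B)+\epsilon n/2}$ candidates satisfy the inequalities and differ from the truth in exactly the components $B$. Each has the correct hashes with probability at most $2^{-t(B)-\epsilon n}$. ∎

### 4.3 Layers

Let $\eta(x)=-x\log x$. For independent uniform inputs to $W_\lambda$, direct calculation gives
$$\begin{aligned}
f(\lambda)&:=H(X_2|X_1,Y)=(1-\kappa+\kappa\lambda)\log q-\eta(1-\kappa+\kappa\lambda)+\kappa\eta(\lambda),\\
s(\lambda)&:=I(X_1;X_2|Y)=\eta(1-\kappa\lambda)+\eta(1-\kappa+\kappa\lambda)-\eta(1/q).
\end{aligned}$$
We have $H(X_1|X_2,Y)=f(1-\lambda)$ and $H(X_2|Y)=f(\lambda)+s(\lambda)$. Also
$$I(X_1X_2;Y)=\log q-\kappa h(\lambda)\ge2\tilde C+(\lambda-\tfrac12)^2.\tag{2}$$

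The function $f$ is strictly concave, since $f''\ln2=\kappa^2/(1-\kappa+\kappa\lambda)-\kappa/\lambda<0$. Its maximum is $f(1)=\log q$, so $f'>0$ on $(0,1)$. The function $s$ is strictly concave and symmetric about $1/2$. With $f_0=f(1/2)$ and $s_0=s(1/2)>0$, we have
$$s(\lambda)\le s_0,\qquad f_0+s_0/2=\log q-\tilde C.$$

For $j\in[m]$ put $\rho_j=f_0+s_0\frac{j+1}{m+3}$. These numbers have mean $\log q-\tilde C$. For a pair $B=(B_1,B_2)$ of subsets of $[m]$, put $x_i=|B_i|/m$ and
$$G_\lambda(B)=x_1f(1-\lambda)+x_2f(\lambda)+x_1x_2s(\lambda)-\frac1m\sum_{j\in B_1}\rho_j-\frac1m\sum_{j\in B_2}\rho_j.$$
Call $B$ *extreme* if it equals $(\emptyset,\emptyset)$ or $([m],[m])$.

**Lemma 6.** For sufficiently large $m$:

(i) $G_{1/2}(B)<0$ unless $B$ is extreme.

(ii) For $1/2<\lambda\le1$, every maximizer of $G_\lambda$ has $B_1=\emptyset$ and $f(1-\lambda)+x_2s(\lambda)<f_0$.

*Proof.* For given sizes, $G_\lambda$ is maximized by initial segments. Put $\alpha=f_0-f(1-\lambda)$, $\beta=f(\lambda)-f_0$ and $\varepsilon=3/(m+3)$. On initial segments,
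$$G_\lambda=-\alpha x_1+\beta x_2-(s_0-s(\lambda))x_1x_2-\frac{s_0}2\Big[(x_1-x_2)^2+\varepsilon x_1(1-x_1)+\varepsilon x_2(1-x_2)\Big].$$
This gives (i).

For $\lambda>1/2$, strict concavity gives $\alpha>\beta>0$. If $x_1>x_2$, then $G_\lambda<0=G_\lambda(\emptyset,\emptyset)$. If $0<x_1\le x_2$, replacing $(x_1,x_2)$ by $(0,x_2-x_1)$ increases $G_\lambda$ by at least
$$(\alpha-\beta)x_1+s_0\varepsilon x_1(1-x_2)>0.$$
So a maximizer has $x_1=0$.

It remains to show $s_0x_2<\alpha$, and we may assume $x_2=j/m>0$. Maximality gives $\rho_j\le f(\lambda)$, that is, $s_0\frac{j+1}{m+3}\le\beta$.

If $j\le m/3$, then $j/m\le\frac{j+1}{m+3}$, so $s_0x_2\le\beta<\alpha$.

If $j>m/3$, then $\beta>s_0/3$. This keeps $\lambda$ away from $1/2$, so $\alpha-\beta\ge c_0$ for some $c_0>0$ independent of $m$. Then $s_0x_2\le\beta+2s_0/m<\alpha$ once $m>2s_0/c_0$. ∎

### 4.4 Parity constraints

Let $k$ be a multiple of $q$, and let $\mathcal P_a=\{x\in\mathbb Z_q^k:\sum_tx_t=a\}$. The construction rests on a gap between two exponents. At $\lambda=1/2$, restricting the inputs to such classes costs only $O(2^{-2k})$ bits of output entropy. Yet it can shift a conditional entropy by about $2^{-\kappa k}$, whose square is much larger.

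**Lemma 7.** Let $X_1,X_2$ be independent, each uniform on $\mathbb Z_q^k$ or on some $\mathcal P_a$. Through $W_\lambda^k$,
$$I(X_1X_2;Y)\ge k(\log q-\kappa h(\lambda))-2q\big(\lambda^k+(1-\lambda)^k\big)^2.$$

*Proof.* Each pair $(X_{1t},X_{2t})$ is uniform, so $H(Y|X_1X_2)=k\kappa h(\lambda)$.

The Fourier transforms of the input laws are supported on constant vectors. The Fourier coefficient of $Y$ at $\xi$ is
$$\sum_{S\subseteq[k]}\lambda^{|S|}(1-\lambda)^{k-|S|}\,\hat P_{X_1}(\xi1_S)\,\hat P_{X_2}(\xi1_{S^c}).$$
For $\xi\ne0$, a term vanishes unless $\xi$ is constant and $S\in\{\emptyset,[k]\}$. By Parseval's identity, the $\chi^2$-divergence of $Y$ from uniform is at most $q(\lambda^k+(1-\lambda)^k)^2$. Finally, $k\log q-H(Y)\le\log(1+\chi^2)\le2\chi^2$. ∎

Now let $X_1$ be uniform on $\mathcal P_{a_1}$, let $V$ be uniform on $\mathcal P_{a_2}$, and let $J\in\mathbb Z_q$ have law $w$, all independent. Put $X_2=V+J\mathbf 1$. This is again uniform on $\mathcal P_{a_2}$, because $q$ divides $k$.

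Let $n_j=\#\{t:X_{1t}-V_t=j\}$. Given $X_1$ and $V$, every output $Y\ne X_1$ determines $J$. The output $Y=X_1$ has probability $\lambda^{k-n_j}$ when $J=j$. So, with $a=a_1-a_2$,
$$\phi_a(\lambda):=H(J\mid V,X_1,Y)=\mathbb E\Big[\Phi\big((w_j\lambda^{k-n_j})_j\big)\ \Big|\ \textstyle\sum_jjn_j\equiv a \pmod q\Big].$$
In this expectation $(n_j)$ is multinomial with $k$ uniform trials, and
$$\Phi(v)=\sum_jv_j\log\frac{|v|}{v_j},\qquad|v|=\sum_jv_j.$$
The function $\Phi$ is nondecreasing in each variable and homogeneous of degree one. Euler's identity therefore gives
$$0\le\phi_a'(\lambda)\le k\phi_a(\lambda)/\lambda\le(k\log q)/\lambda.\tag{3}$$

Let $\bar\phi=\frac1q\sum_a\phi_a$, and let $\Delta$ be the maximum over $w$ of $\max_a\phi_a(\tfrac12)-\bar\phi(\tfrac12)$.

**Lemma 8.** $\ \Delta\ge2^{-\kappa k-O(k^{2/3})}$ as $k\to\infty$.

*Proof.* Put $\zeta=e^{2\pi i/q}$. For a function $\Theta$ on $\mathbb R_{\ge0}^q$ define
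$$T\Theta(w)=\mathbb E\big[\zeta^{\sum_jjn_j}\,\Theta\big((w_j2^{n_j-k})_j\big)\big].$$
For a probability vector $w$, we have $T\Phi(w)=\frac1q\sum_a\zeta^a(\phi_a(\frac12)-\bar\phi(\frac12))$. By homogeneity, $|T\Phi(w)|\le2\Delta|w|$ for every $w\ge0$. Hence the function $\Psi(v)=\sum_{S\subseteq\mathbb Z_q}(-1)^{|S|}\Phi(v1_S)$ satisfies
$$|T\Psi(w)|\le2^{q+1}\Delta|w|.\tag{4}$$

Integration by parts and Frullani's integral give $\int_0^\infty[1-e^{-tx}-x(1-e^{-t})]t^{-2}dt=-x\ln x$. It follows that
$$\Phi(v)=\log e\int_0^\infty\Big[\sum_j(1-e^{-tv_j})-1+e^{-t|v|}\Big]\frac{dt}{t^2},\qquad
\Psi(v)=\log e\int_0^\infty\prod_j(1-e^{-tv_j})\frac{dt}{t^2}.$$

On the hyperplane $\mathbb H=\{u\in\mathbb R^q:\sum_ju_j=0\}$ define
$$\psi(u)=\Psi(2^u),\qquad\chi(u)=\exp\Big(\frac{2\pi i}q\sum_{j=0}^{q-1}ju_j\Big),$$
where $2^u=(2^{u_j})_j$. Substitute $y_j=t2^{u_j}$. Then $t=\prod_jy_j^{1/q}$, and $\chi(u)=\prod_jy_j^{i\omega_j}$ for certain real $\omega_j$. The measure $du\,dt/t$ becomes a positive multiple of $\prod_jdy_j/y_j$. Thus $\psi$ is integrable on $\mathbb H$, and for some $c>0$,
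$$A:=\int_{\mathbb H}\chi\psi=c\prod_j\int_0^\infty(1-e^{-y})y^{-1/q+i\omega_j-1}dy=c\prod_j\big(-\Gamma(-\tfrac1q+i\omega_j)\big)\ne0.$$

Let $\xi=(n_j-k/q)_j\in\mathbb H$, so that $\mathbb E\|\xi\|^2\le k$. By homogeneity, up to a constant factor of modulus one,
$$T\Psi(2^u)=2^{-\kappa k}\,\mathbb E[\chi(\xi)\psi(u+\xi)].$$
Let $\mathbb B$ be the ball of radius $k^{2/3}$ about the origin in $\mathbb H$. Then
$$\Big|\int_{\mathbb B}\chi(u)\,T\Psi(2^u)\,du\Big|=2^{-\kappa k}\Big|\mathbb E\int_{\mathbb B+\xi}\chi\psi\Big|=2^{-\kappa k}(|A|+o(1)).$$
By (4), the left side is at most $\Delta\,2^{O(k^{2/3})}$. ∎

## 5. The lower bound in Theorem 1

### 5.1 Parameters

Fix $m$ as in Lemma 6. Choose $\delta_0\in(0,1/4)$ so small that $\frac12+\delta_0<2^{-\kappa}$ and that, whenever $|\lambda-\frac12|\le\delta_0$,
$$G_\lambda(B)<0\ \text{ for all non-extreme }B,\qquad f(\lambda)+s(\lambda)>f_0.\tag{5}$$

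Below, $k$ is a large multiple of $q$. All constants, including those in $O(\cdot)$, are independent of $k$, $L$, $n$ and $\lambda$.

Take $w$ attaining $\Delta$, and put $\mu=\Delta/k$. By Lemma 8,
$$2^{-\kappa k-o(k)}\le\mu\le(\log q)/k.$$
For $0<\gamma\le1/2$ define
$$e_a=kf+(1-\gamma)\phi_a+\gamma\bar\phi,\qquad\bar e=kf+\bar\phi,\qquad e^+=\max_ae_a.$$
By (3), the difference quotients of these functions on $[1/4,3/4]$ lie between $c_1k$ and $c_2k$, for positive constants $c_1,c_2$ independent of $\gamma$. Also $e^+(\frac12)-\bar e(\frac12)=(1-\gamma)\Delta$. So there is $\delta_*$ with
$$\bar e(\tfrac12+\delta_*)=e^+(\tfrac12-\delta_*)=:\theta_0,\qquad\frac\mu{4c_2}\le\delta_*\le\frac\mu{2c_1}.\tag{6}$$

Take a rational $\gamma\in[c_3\mu/2,\,c_3\mu]$, and put
$$\theta=\theta_0+3\gamma(k+1)\log q.$$
Then $\gamma k=O(1)$ and $\theta=kf_0+O(1)$. If the constant $c_3>0$ is small enough, then
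$$e^+(\lambda)-\theta\ge c_1k\delta_*/4\qquad\text{for }|\lambda-\tfrac12|\le\delta_*/2.\tag{7}$$
Finally, put $\nu=c_4\mu^2$, with the constant $c_4>0$ so small that
$$3\nu<\min\{\delta_*^2/4,\ c_1\gamma\delta_*/(4q)\}.\tag{8}$$

### 5.2 The scheme

Use $n$ blocks of length $k$, so $N=nk$. At each level $\ell$, each block has three fixed labels: a *state* $a_\ell\in\mathbb Z_q$, a *layer* in $[m]$, and a *kind*. Assign the labels so that all $3L$ of them are exactly independent at a uniformly chosen block. States and layers are uniform. The kinds are as follows.

| Kind | Frequency | Variables drawn | Block sent |
|---|---|---|---|
| plain | $1-2\gamma$ | $V$ uniform on $\mathcal P_{a_\ell}$ | $V$ |
| sensitive | $\gamma$ | $V$ uniform on $\mathcal P_{a_\ell}$, and $J\sim w$ | $V+J\mathbf 1$ |
| free | $\gamma$ | $X$ uniform on $\mathbb Z_q^k$ | $X$ |

The name $U_\ell$ consists of all these variables, drawn independently. Thus $H(U_\ell)=n(k\log q+O(1))$, and this entropy does not depend on $\ell$. Split the name into the following components.

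- **Body $j$**, for $j\in[m]$, consists of the variables $V$ in the blocks of layer $j$. Its nominal tag length is $t_j=\frac nm(k\rho_j+\sigma)$.
- **Head $p$**, for $p\in\mathbb Z_q^{L-\ell+1}$, consists of the variables $J$ and $X$ in the $n_p$ blocks with $(a_\ell,\dots,a_L)=p$. Its nominal tag length is $t_p=\gamma n_p\theta$.

Choose $\sigma$ so that
$$H(U_\ell)-\sum_jt_j-\sum_pt_p=nk(\tilde C+\nu).\tag{9}$$
The $\rho_j$ have mean $\log q-\tilde C$, so $\sigma=O(1)$. In particular, all tag lengths are positive for large $k$.

### 5.3 One name is always decodable

Let the pirates have levels $\ell_1>\ell_2$ and use the attack $W_\lambda^N$. Define $g$ as in Section 4.2, on the components of both names.

**Proposition 9.** If $k$ is large enough, then for all $L$, $\ell_1>\ell_2$ and $\lambda$, every maximizer $F$ of $g$ omits all the components of at least one pirate.

*Proof.* Conditional entropies add over blocks. For any set $F$ of components, let $B=(B_1,B_2)$ record the bodies in $F$. We claim that
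$$g(F)/n=kG_\lambda(B)+O(1).\tag{10}$$

To see this, consider the blocks where both pirates are plain. Averaging over their states amounts to taking uniform inputs and conditioning on the two coordinate sums. This conditioning changes each entropy by at most $2\log q$. The other blocks and the head tags contribute $O(\gamma k)=O(1)$ to $g(F)/n$. This proves (10).

Now let $F$ be a maximizer. By (10), $B$ maximizes $G_\lambda$ to within $O(1/k)$.

**Case 1: $|\lambda-\frac12|\ge\delta_0$.** This case does not use the order of the levels, so assume $\lambda\ge\frac12+\delta_0$. There are finitely many $B$, and $G_\lambda$ is continuous in $\lambda$. By Lemma 6(ii) and compactness, there is a constant $c>0$ such that, for large $k$,
$$B_1=\emptyset,\qquad f(1-\lambda)+x_2s(\lambda)\le f_0-c.$$

Consider a head $Z_p$ of pirate 1, conditioned on $Z_{F^c}$ and $Y$. Each sensitive block contributes at most $\log q$ to its entropy. By subadditivity over letters, each free block contributes at most

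- $kf(1-\lambda)$ if pirate 2 is plain with layer outside $B_2$;
- $k(f(1-\lambda)+s(\lambda))$ if pirate 2 is plain with layer in $B_2$;
- $k\log q$ if pirate 2 is not plain, which has frequency $2\gamma$.

Therefore
$$H(Z_p\mid Z_{F^c},Y)\le\gamma n_p\big(k(f_0-c)+O(1)\big)<t_p.$$
By (1), $F$ contains no component of pirate 1.

**Case 2: $|\lambda-\frac12|\le\delta_0$.** By (5) and (10), $B$ is extreme for large $k$. We first show that $B$ is not $([m],[m])$.

Suppose that it is, and that some head $Z_p$ lies outside $F$. Consider the free blocks of this head in which the other pirate is plain. In these blocks, conditioning on $Z_{F^c\setminus\{p\}}$ and $Y$ reveals only $Y$. Adding one fixed vector to both inputs and to the output shows that the entropy of the free input given $Y$ does not depend on the other pirate's state. This entropy therefore equals its average over that state. By (5), the average is at least $k(f_0+c)-\log q$ for a constant $c>0$. So
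$$H(Z_p\mid Z_{F^c\setminus\{p\}},Y)\ge\gamma n_p(1-2\gamma)\big(k(f_0+c)-\log q\big)>t_p,$$
contrary to (1). Hence $F$ contains every component.

By (9), (2) and Lemma 7, it follows that
$$g(F)/n\le2k\nu-k(\lambda-\tfrac12)^2+O\big((\tfrac12+\delta_0)^{2k}\big)\le3k\nu-k(\lambda-\tfrac12)^2.\tag{11}$$
The last step uses $\nu\ge2^{-2\kappa k-o(k)}$ and $\frac12+\delta_0<2^{-\kappa}$.

If $|\lambda-\frac12|\ge\delta_*/2$, then (8) and (11) give $g(F)<0=g(\emptyset)$, a contradiction.

Otherwise choose $a$ with $e_a(\lambda)=e^+(\lambda)$. Since $\ell_1>\ell_2$, the difference $a_{\ell_1}-a_{\ell_2}$ is constant on each head of pirate 2. Let $F'$ consist of his heads on which it equals $a$. Condition on $Y$ and on all components outside $F'$. Each free block of $F'$ then has entropy $kf(\lambda)$. Each sensitive block has entropy $\bar\phi(\lambda)$ if pirate 1 is free, and $\phi_a(\lambda)$ otherwise. By (7), (8) and (11),
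$$g(F')/n=\frac\gamma q\big(e^+(\lambda)-\theta\big)>3k\nu\ge g(F)/n,$$
again a contradiction.

Thus $B=(\emptyset,\emptyset)$, and all bodies lie in $F^c$. The bodies determine a pirate's input in each of his plain blocks. On a head of pirate 2 the state difference is constant, whereas on a head of pirate 1 it is equidistributed. Bounding trivially the blocks in which the other pirate is not plain, we obtain
$$\frac{H(Z_p\mid Z_{F^c},Y)}{\gamma n_p}\le2\gamma(k+1)\log q+\begin{cases}\bar e(1-\lambda)&\text{for a head of pirate 1},\\ e^+(\lambda)&\text{for a head of pirate 2}.\end{cases}$$

By (6), the first bound is below $\theta$ when $\lambda\ge\frac12-\delta_*$, and the second is below $\theta$ when $\lambda\le\frac12-\delta_*$. By (1), one of the pirates has no head in $F$. ∎

Fix such a $k$. This fixes $\nu>0$ independently of $L$. Given $L$, let the tag of a name consist of the hashes of its components, as in Lemma 5. Take $\epsilon$ so small that the total tag length exceeds its nominal value by at most $N\nu/2$.

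By (9) and the law of large numbers, Lemma 4(a) holds with $R=\tilde C+\nu/2$. Proposition 9, Lemma 5 and Section 4.1 give Lemma 4(b). Therefore
$$C_{2,q}\ge\tilde C+\nu/2>\tilde C.\qquad∎$$

## 6. The upper bound in Theorem 1

We use Dueck's strong converse [11]. If two-sender codes for a discrete memoryless multiple-access channel have average success probability bounded away from zero along a sequence of lengths, then their rate pair lies in the capacity region.

Let $q=2$ and let $R>0$ be achievable. Keep one accused user, to obtain a decoder $D(y)$ that names a pirate with probability $1-o(1)$. Choose pirates $i_1,i_2$ independently and uniformly, and fix an integer $r\ge4$. Given the key and the pair, call a pirate *likely at $\lambda$* if $D$ names him with probability at least $1/3$ under $W_\lambda^N$.

Under $W_0^N$ the forgery does not depend on $i_1$, so $D$ names $i_1$ with probability $1/M$. The same holds for $i_2$ under $W_1^N$. By Markov's inequality, with probability $1-o(1)$ over the key and the pair:

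- $i_2$ is likely at $0$, and $i_1$ is likely at $1$;
- some pirate is likely at each $j/r$, for $0\le j\le r$.

For such a pair there is $j$ with $i_2$ likely at $j/r$ and $i_1$ likely at $(j+1)/r$. Passing to a subsequence of lengths, fix $j$ and a key for which this holds for at least a fraction $1/(2r)$ of the pairs. Put $\lambda=j/r$.

The outputs of $W_\lambda^N$ and $W_{\lambda+1/r}^N$ can be coupled to differ in at most $N/r+o(N)$ positions with high probability. Under a product measure, the Hamming $N^{2/3}$-neighbourhood of a set of probability at least $1/3$ has probability $1-o(1)$. This is the blowing-up lemma [12]. So, for the pairs just selected and $Y$ drawn through $W_\lambda^N$, the list
$$\mathcal L(Y)=\{D(y):d_H(y,Y)\le2N/r\}$$
contains both pirates with probability $1-o(1)$. Its size is at most $2^{Nh(2/r)}$.

Let $0<R'<R-h(2/r)$. Give each of two senders the words of $\lceil2^{NR'}\rceil$ independently sampled users. The probability that any user sampled for an untransmitted message lies in $\mathcal L(Y)$ is $o(1)$. This yields multiple-access codes for $W_\lambda$ with success probability at least $1/(2r)-o(1)$. By Dueck's theorem, $(R',R')$ lies in the capacity region of $W_\lambda$. By symmetry, assume $\lambda\le1/2$.

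*Suppose $\lambda\le0.413$.* Given $X_2$, the first sender sees a Z-channel, whose capacity increases with $\lambda$. Hence
$$R'\le\log\big(1+0.413\cdot0.587^{0.587/0.413}\big)=0.25543\ldots$$

*Suppose $0.413\le\lambda\le1/2$.* For independent inputs put $z_i=\mathbb E(-1)^{X_i}$ and $z=\lambda z_1+(1-\lambda)z_2$. Then
$$I(X_1X_2;Y)\le1-\frac{z^2}{2\ln2}-h(\lambda)\frac{1-z_1z_2}2\le1-\frac{h(\lambda)}2,$$
because $z^2\ge4\lambda(1-\lambda)\max(z_1z_2,0)$ and $4\lambda(1-\lambda)>\ln2$. Hence
$$R'\le\tfrac12-\tfrac14h(0.413)=0.25548\ldots$$

Letting $r\to\infty$ gives $R\le0.2555$. ∎

## 7. Proof of Theorem 3

Make each user *active* independently with probability $1/2$. Active users receive independent uniform words of weight $2N/5$, and all other users receive the zero word. Apply the secret permutations of Section 4.1.

The decoder undoes the permutations. If $y$ has weight at least $N/5$, it accuses every user whose support contains that of $y$. Otherwise it accuses nobody.

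An innocent user is accused with probability at most
$$\binom{4N/5}{N/5}\Big/\binom N{2N/5}=2^{-N\log(5/4)+o(N)}.$$
So the probability of any false accusation tends to zero when $R<\log(5/4)$.

With probability $1/2$, exactly one pirate is active. The pirates then see a uniform pair at distance $2N/5$, independent of which of them is active. The forgery follows at least one of them in $N/5$ or more of the differing positions. With conditional probability at least $1/2$ this holds for the active pirate, and then he is accused.

Since $C_{2,2}\le0.2555<\log(5/4)$, the strong converse fails. ∎

The rate $\log(5/4)$ is best possible here, and it coincides with the upper bound $0.322$ of [6]. Indeed, under $W_{1/2}$, once one pirate is revealed the other is seen through a Z-channel of capacity $\log(5/4)$, to which the single-user strong converse applies.

The exact value of $C_{2,2}$ remains open. So does the question whether $C_{K,q}>\tilde C$ under the marking assumption for $K\ge3$.
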